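\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Mb}{\overline M}
\newcommand{\X}{\mathcal X}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trop}{trop}

\title[Counting curves with fixed modulus on toric surfaces]{Counting tropical curves with fixed skeleton and genus two curves with fixed complex structure on toric surfaces}
\author{Claude}
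\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kerber and Markwig showed that their count of tropical elliptic plane curves with fixed cycle length is invariant, is given by a sum over rational tropical curves, and agrees with the complex count. We extend the first two statements to every genus and every Newton polygon. Our main result then determines the complex count in genus two: for every projective toric surface and every ample class, we express the number of curves with a fixed general normalization through general points in terms of rational tropical curves. We also show that the analogous formula fails in genus three.
\end{abstract}
\maketitle

\section{Introduction}
A classical problem asks for the number of curves on a surface that pass through general points and whose normalization is a given general curve $C$. For elliptic plane curves of degree $d$ the answer is $\binom{d-1}{2}N(d)$, where $N(d)$ is the number of rational curves \cite{Pan,Ion}. Plane curves of genus two and three were counted in \cite{KQR,Zin2,Zin3}, and curves of genus two on del Pezzo surfaces in \cite{BMT}.

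The tropical version of the problem is due to Kerber and Markwig \cite{KM}. They fix the length of the cycle of a tropical elliptic curve. Their count $E_{\trop}(d)$ depends neither on this length nor on the points, and it equals $\binom{d-1}{2}N(d)$. For a very short cycle it takes the form
\begin{equation}\label{eq-km}
2E_{\trop}(d)=\sum_R\sum_{V\in R}\big(\mult(V)^2-1\big)\mult(R),
\end{equation}
where $R$ runs over the rational tropical curves through the points and $V$ over their vertices (see \cite{KM}, theorems 5.1 and 6.3 and lemma 7.1). Len and Ranganathan \cite{LR} studied other toric surfaces. Cela and Koyama \cite{CK1,CK2} proved a correspondence theorem for toric varieties and rederived (\ref{eq-km}) from it, and Cela, Dawson and Markwig \cite{CDM} allowed fixed marked points. All of this tropical work concerns genus one.

In this paper we pass to genus $g\geq2$. The cycle is replaced by a metric graph $\Gamma$ of genus $g$, the \emph{skeleton}. For any degree $\Delta$ we define a count $N_{\trop}(\Delta)$ of tropical plane curves with skeleton $\Gamma$, superabundant curves included. We prove that it depends neither on $\Gamma$ nor on the points, and that
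\begin{equation}\label{eq-small}
N_{\trop}(\Delta)=\sum_R P(R)\mult(R).
\end{equation}
Now $R$ runs over the rational tropical curves through the points that have one $2g$-valent vertex, and $P(R)$ is an explicit polynomial in the direction vectors at this vertex. It takes the place of $\mult(V)^2$ in (\ref{eq-km}). The number $N_{\trop}(\Delta)$ is an upper bound for the complex count $N(C,\Delta)$, and it gives the exact count after a twist by a general torsion point of the Jacobian.

The harder task is to find what takes the place of the term $-1$ in (\ref{eq-km}). Our main result, theorem \ref{thm-main}, settles this in genus two for \emph{every} lattice polygon:
\begin{equation}\label{eq-main}
N(C,\Delta)=\sum_R\big(P(R)-c(R)\big)\mult(R)-\sum_\rho\Big(\sum_e2\big(w(e)^4-1\big)\ell_e+120\sum_{V\text{ even}}\min_{e\ni V}\ell_e\Big).
\end{equation}
Here $c(R)$ is $4$ or $22$. The rational tropical curves through the points form a graph, and $\rho$ runs over those unbounded edges of this graph whose curves have no flat vertex. The integer $\ell_e$ is a minor of the evaluation matrix, and $w(e)$ is the weight of the edge $e$. No positivity of the anticanonical class is assumed. The second sum comes from curves in the toric boundary, and it vanishes for $\PP^2$.

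One would like such a formula in every genus. We show that already in genus three the correction is not determined by the combinatorial data and edge weights used in (\ref{eq-main}) (proposition \ref{prop-three}). We do not compute the untwisted number for $g\geq 3$, nor in genus two with tangency conditions. As in \cite{KM}, our weights give the correct total but are not numbers of lifts of individual tropical curves.

Our invariance proof uses the wall-crossing argument of \cite{GM,KM}. The strategy of subtracting degenerate contributions from an intersection number goes back to \cite{Ion,Zin2}, and the constants $22$ and $4$ already occur in Zinger's computation, at the cusps and the reducible members of a family of rational curves. To control the boundary we use toroidal compactifications, as Ranganathan does in genus zero \cite{Ran}.

In section 2 we introduce tropical curves with fixed skeleton. We prove invariance in section 3 and formula (\ref{eq-small}) in section 4. Section 5 identifies the tropical count with an intersection number. In section 6 we find the degenerate solutions in genus two, and in section 7 we compute their contributions. Section 8 treats genus three.

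\section{Tropical curves with fixed skeleton}
Fix $g\geq2$. A \emph{degree} is a tuple $\Delta=(u_1,\dots,u_r)$ of nonzero vectors in $\ZZ^2$ that span $\RR^2$ and have sum zero. We assume $r\geq2g$ and put
\[ n=r-2g+2,\qquad L=r+n,\qquad u_I=\sum_{i\in I}u_i .\]
Thus $L+2=2n+2g$. The \emph{weight} of a vector is the greatest common divisor of its entries. A degree is \emph{primitive} if all $u_i$ have weight one. Up to order, primitive degrees correspond to lattice polygons, hence to toric surfaces with an ample class. A collection of vectors is \emph{flat} if it is contained in a line through the origin. Our curves have $L$ labelled ends: the ends $x_i$ of direction $u_i$, and the contracted \emph{marked ends} $y_1,\dots,y_n$.

\begin{definition}
A \emph{skeleton} is a compact connected metric graph $\Gamma$ of genus $g$ whose vertices have valence at least $3$. We denote by $\mathcal M_\Gamma$ the space of the following data, up to isomorphisms that are the identity on $\Gamma$:
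\begin{enumerate}
\item a metric graph with $L$ labelled ends and no vertices of valence less than $3$, obtained by attaching trees to $\Gamma$;
\item a direction $v(e)\in\ZZ^2$ for each oriented edge, which changes sign with the orientation, is balanced at each vertex, and is as prescribed on the ends;
\item a point of $\RR^2$, the position of $y_1$.
\end{enumerate}
The \emph{period} $a\in H^1(\Gamma,\RR^2)\cong\RR^{2g}$ sends a cycle to the sum of $l(e)v(e)$ over its edges, where $l(e)$ is the length. If $a=0$, the data define a map to $\RR^2$, and we speak of a \emph{tropical curve with skeleton $\Gamma$}. The images of the marked ends then define $\ev\in\RR^{2n}$.
\end{definition}

The space $\mathcal M_\Gamma$ is a polyhedral complex of pure dimension $L+2$. In a maximal cell no tree is attached at a vertex of $\Gamma$, and all other vertices are $3$-valent. If $a=0$, the directions are bounded in terms of $\Delta$, since the flow of a coordinate function through any of its level sets is at most its total flow through the ends. So only finitely many cells have a closure that meets $\{a=0\}$.

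\begin{definition}\label{def-rat}
For general $q\in\RR^{2n}$ let $\mathcal R(q)$ be the set of rational tropical curves $R$ of degree $\Delta$ with $\ev(R)=q$ that have one $2g$-valent vertex, not adjacent to a marked end, and are otherwise $3$-valent. Such a curve has $2n-2$ bounded edges. We let $\mult(R)=|\det\ev|$, where the coordinates are the position of $y_1$ and the edge lengths. If $U=(U_1,\dots,U_{2g})$ are the directions at the $2g$-valent vertex, we put
\[ P(R)=P(U)=g!\sum\prod_{\{a,b\}}\det(U_a,U_b)^2 ,\]
where the sum runs over all partitions of $\{1,\dots,2g\}$ into pairs $\{a,b\}$.
\end{definition}

\section{The number of tropical curves with fixed skeleton}
Near a tropical curve we choose paths from $y_1$ to the other marked ends, and use them to extend $\ev$ to nonzero periods. This gives a map $\Phi=(a,\ev)$ to $\RR^{2g+2n}$ that is affine on each cell. A different choice of paths changes $\ev$ by a linear function of $a$. On a maximal cell $\sigma$ we use as coordinates the position of $y_1$, the edge lengths in the trees, and the positions of the attaching points. Then $|\det\Phi_\sigma|$ is the absolute value of the determinant of $a\times\ev\times j$, where all edge lengths are free and $j$ records the lengths of the edges of $\Gamma$. This is the determinant of \cite{KM}, remark 4.8.

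\begin{lemma}\label{lem-local}
Let $h$ be a tropical curve with skeleton $\Gamma$ and let $\zeta\in\RR^{2g+2n}$ be general. Add up $|\det\Phi_\sigma|$ over the maximal cones $\sigma$ of the star of $h$ whose image contains $\zeta$. The result depends neither on $\zeta$ nor on the chosen paths.
\end{lemma}
\begin{proof}
The matrices of $a\times\ev\times j$ for the maximal cones around a cone of codimension one differ only in the column of the new edge. We claim that the sum of these columns lies in the span of the other columns. There are two kinds of such cones. In both we write $v_i$ for the direction of the flag $F_i$.

First, there may be a $4$-valent vertex that is not a vertex of $\Gamma$. It has three resolutions. A path or cycle that enters through $F_1$ and leaves through $F_2$ contributes $0$, $v_2+v_3$ and $v_2+v_4$ to the new columns. The sum is $v_2-v_1$, which is its contribution to the columns of the adjacent edges. An edge of $\Gamma$ through the vertex contributes $2$ to both sums. So the sum of the new columns is the sum of the adjacent columns.

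Second, a tree may be attached by a flag $F_0$ to a vertex of $\Gamma$ with flags $F_1,\dots,F_\nu$. The $\nu$ resolutions move it onto one of these flags. A path from $F_1$ to $F_2$ contributes $v_2-v_1$ in total, a path from $F_1$ to $F_0$ contributes $(\nu-2)v_0-v_1$, and each $F_i$ with $i\geq1$ contributes $1$ to the row of its edge of $\Gamma$. So the sum of the new columns is the sum of the columns of $F_1,\dots,F_\nu$ plus $\nu-2$ times that of $F_0$.

In both cases the determinants have sum zero. By Cramer's rule, the sign of the determinant decides on which side of the wall the image of a cone lies. Hence our sum does not change when $\zeta$ crosses a wall. A change of paths composes $\Phi$ with a linear map of determinant one.
\end{proof}

\begin{definition}
The number in lemma \ref{lem-local} is the \emph{multiplicity} of $h$. For any $q\in\RR^{2n}$ let $N_{\trop}(\Gamma,\Delta,q)$ be the sum of the multiplicities of all curves with skeleton $\Gamma$ and $\ev=q$.
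\end{definition}

The sum is finite, because the closure of a cell with $\det\Phi_\sigma\neq0$ contains at most one such curve.

\begin{theorem}\label{thm-inv}
The number $N_{\trop}(\Gamma,\Delta,q)$ does not depend on $q$.
\end{theorem}
\begin{proof}
Fix a general $a'\in\RR^{2g}$. Consider the maximal cells $\sigma$ with $\det\Phi_\sigma\ne0$ for which $Q_\sigma=\ev(\bar\sigma\cap\{a=0\})$ is not empty. Call $\sigma$ \emph{admissible} if those inequalities defining $\Phi_\sigma(\bar\sigma)$ that involve only $a$ hold at $\epsilon a'$ for small $\epsilon>0$. This does not depend on the paths. Put
\[ \Theta=\sum_{\sigma\text{ admissible}}|\det\Phi_\sigma|\cdot 1_{Q_\sigma}. \]
Let $q'\in\RR^{2n}$ be general, and compute all multiplicities with $\zeta=(\delta a',q')$ for a very small $\delta>0$. The effect of $\zeta$ on an inequality that involves $\ev$ is then decided by $q'$ alone. Hence
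\[ N_{\trop}(\Gamma,\Delta,q)=\Theta(q+\epsilon q')\quad\text{for small }\epsilon>0 .\]
The function $\Theta$ is constant on the chambers of a finite hyperplane arrangement. The left hand side does not depend on $q'$, so $\Theta$ has the same value on all chambers adjacent to any given point. Therefore it has the same value on all chambers.
\end{proof}

\section{Curves with a very small skeleton}
Rescaling shows that shrinking the skeleton is the same as moving the points far apart. In the limit the skeleton becomes a vertex of a rational curve. We first compute the weight of this vertex.

Let $\epsilon_e\in\ZZ^g$ be the vector of coefficients of an oriented edge $e$ of $\Gamma$ in a basis of cycles, and let $Q=\sum_el(e)\epsilon_e\epsilon_e^t$. Attach ends with directions $U_1,\dots,U_{2g}$ of sum zero to $\Gamma$. The directions on $\Gamma$ are then determined up to $H_1(\Gamma,\ZZ^2)$. So the period defines a map
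\[ \alpha_U:\Gamma^{2g}\to(\RR^g/Q\ZZ^g)^2, \]
which is a tropical Abel--Jacobi map in the sense of \cite{MZ}.

\begin{lemma}\label{lem-aj}
A general point has $P(U)$ preimages under $\alpha_U$, counted with $|\det\alpha_U|$. If $C$ is a smooth complex curve of genus $g$ with Jacobian $J$, then the map $C^{2g}\to J^2$ given by $\sum U_a\xi_a$ also has degree $P(U)$.
\end{lemma}
\begin{proof}
If the $a$-th point moves along $e$, the derivative of $\alpha_U$ is $\epsilon_e\otimes U_a$. These vectors have sum zero over the edges leaving a vertex. So the weighted number of preimages is constant, as in lemma \ref{lem-local}. Its product with the volume $(\det Q)^2$ of the target is
\[ \sum_{e_1,\dots,e_{2g}}l(e_1)\cdots l(e_{2g})\,\det(\epsilon_{e_1}\otimes U_1,\dots,\epsilon_{e_{2g}}\otimes U_{2g})^2 .\]
By the Cauchy--Binet formula this is the coefficient of $t_1\cdots t_{2g}$ in
\[ \det\Big(Q\otimes\sum_at_aU_aU_a^t\Big)=(\det Q)^2\Big(\sum_{a<b}t_at_b\det(U_a,U_b)^2\Big)^g ,\]
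which is $(\det Q)^2P(U)$. For $C$, replace $\epsilon_e$ by the vector of values of an orthonormal basis of holomorphic differentials, and the sum over edges by integration over $C$. Then $Q$ becomes the unit matrix and $J$ has volume one.
\end{proof}

\begin{theorem}\label{thm-small}
For every skeleton $\Gamma$, every degree $\Delta$ and general $q$,
\[ N_{\trop}(\Gamma,\Delta,q)=\sum_{R\in\mathcal R(q)}P(R)\mult(R).\]
In particular this number depends only on $g$ and $\Delta$. We denote it by $N_{\trop}(\Delta)$.
\end{theorem}
\begin{proof}
We compute $\Theta(\lambda q)$ for large $\lambda$. Let $\sigma$ be a maximal cell with $k$ trees. It is the product of a polytope of dimension $k$, which records the attaching points, and a cone of dimension $L+2-k$, which records the rational curve obtained by contracting $\Gamma$. The period depends only on the first factor, so $\det\Phi_\sigma\neq0$ implies $k\geq2g$. The recession cone of $Q_\sigma$ is the image of the second factor under the evaluation map of rational curves. If it contains $q$, then $L+2-k\geq2n$, that is, $k\leq2g$.

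So $k=2g$ and $\Phi_\sigma$ is block triangular. Its blocks are the matrix of $\alpha_U$ and the evaluation matrix of a rational curve $R$ through $q$. All $U_a$ are nonzero, so $R\in\mathcal R(q)$. For given $R$ the admissible cells correspond to the preimages of $\epsilon a'$ under $\alpha_U$. Now apply lemma \ref{lem-aj}.
\end{proof}

\section{Complex curves with fixed complex structure}
Let $C$ be a smooth complex curve of genus $g$ with Jacobian $J$, and let $\TT=(\CC^*)^2$.

\begin{definition}
Let $p\in\TT^n$ be general. A \emph{solution} consists of distinct points $x_1,\dots,x_r,y_1,\dots,y_n\in C$ and a pair $f$ of rational functions on $C$ with divisor $\sum u_ix_i$ and $f(y_j)=p_j$. We denote by $N(C,\Delta)$ the number of isolated solutions, counted with multiplicity.
\end{definition}

Let $C[L]$ be the Fulton--MacPherson space \cite{FM}. It is smooth and has a simple normal crossing boundary, with a divisor $D_I$ for each set $I$ of at least two of the points. A point of $C[L]$ consists of $C$ together with rational tails. The points with the same image in $C$ form a \emph{cluster}. The cone complex $\Sigma$ of $C[L]$ parametrizes rooted metric trees, the root corresponding to $C$. We give the edge $I$ the direction $\sum_{x_i\in I}u_i$ and add the position of $y_1$. This defines $\ev:\Sigma\times\RR^2\to\RR^{2n}$.

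Choose a smooth complete fan in $\RR^{2n}$, with toric variety $Y$, such that the image of each cone of $\Sigma\times\RR^2$ is a union of its cones. Subdivide $\Sigma\times\RR^2$ by the preimages of these cones. Then each cone maps onto a cone. The subdivision defines a complete toroidal variety $\X\to C[L]$ of dimension $L+2$, whose interior parametrizes $L$ distinct points and an element of $\TT$.

Let $s=\sum u_ix_i:\X\to J^2$. On $s^{-1}(0)$ there is a pair $f$ with divisor $\sum u_ix_i$, and we let the element of $\TT$ be $f(y_1)$. Locally $f(y)$ is a unit times the product of the prime forms of $(y,x_i)$, raised to the powers $u_i$. The prime form of $(y_j,x_i)$ has the divisor $\sum_{I\ni x_i,y_j}D_I$. So $(f(y_1),\dots,f(y_n))$ is a unit times the monomial map given by the tropical $\ev$, and we obtain a morphism $\ev:s^{-1}(0)\to Y$.

Let $\tau$ be the maximal cone that contains a general point $q$. The $2n$ toric divisors of $Y$ belonging to $\tau$ meet in a point. Their piecewise linear functions pull back to Cartier divisors on all of $\X$. We denote the product of these divisors by $\Pi$. On $s^{-1}(0)$ it restricts to $\ev^*[\pt]$. As cones map onto cones, the divisors meet properly, and the toric computation of their multiplicities gives
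\begin{equation}\label{eq-pi}
\Pi=\sum_\sigma|\det\ev_\sigma|\,[\X_\sigma].
\end{equation}
Here $\sigma$ runs over the cones of dimension $2n$ whose image contains $q$, and $\X_\sigma$ is the closed stratum. If $\rho$ is a ray in the kernel of $\ev$, then in the same way $[\X_\rho]\cdot\Pi$ is the sum over the cones $\sigma\supset\rho$ of dimension $2n+1$ whose image contains $q$, weighted by the lattice index of $\ev_\sigma$.

\begin{proposition}\label{prop-virt}
We have $s^*[\pt]\cdot\Pi=N_{\trop}(\Delta)$.
\end{proposition}
\begin{proof}
The trees in (\ref{eq-pi}) have $L-2g$ bounded edges, so their root has valence $k\leq2g$. On $\X_\sigma$ the map $s$ factors through $C^k$. Its degree vanishes unless $k=2g$ and all directions at the root are nonzero. In that case $\sigma$ corresponds to a curve $R\in\mathcal R(q)$, the stratum is birational to $C^{2g}$, and the degree is $P(R)$ by lemma \ref{lem-aj}.
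\end{proof}

\begin{corollary}
For all $C$ and $\Delta$ we have $N(C,\Delta)\leq N_{\trop}(\Delta)$. Moreover, there is a dense Zariski open subset of $J^2$ such that for each $m$-torsion point $\theta$ in it, exactly $m^{2n-2}N_{\trop}(\Delta)$ solutions of degree $m\Delta$ satisfy $\sum u_ix_i=\theta$.
\end{corollary}
\begin{proof}
The normal bundle of $0\in J^2$ is trivial. So $s^*[\pt]$ is represented by an effective cycle on $s^{-1}(0)$ that contains the components of expected dimension with their multiplicities (\cite{Ful}, section 12.2). This gives the inequality. Now let $\theta$ be a regular value of $s$ on all strata of $C[L]$. Construct $\X$ for $m\Delta$, which multiplies the determinants in (\ref{eq-pi}) by $m^{2n-2}$. Then $\ev$ is defined on $s^{-1}(\theta)$. This scheme is reduced of dimension $2n$ and has no component in the boundary.
\end{proof}

From now on $C$ is very general. The following dimension count is standard; compare \cite{CL} for the case without prescribed contact orders.

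\begin{lemma}\label{lem-dim}
Let $U_1,\dots,U_k\in\ZZ^2$ be nonzero with sum zero. Let $\delta$ be the dimension of a component of the set of tuples of distinct points of $C$ with $\sum U_a\xi_a=0$ in $J^2$.
\begin{enumerate}
\item If $U$ is flat, then $\delta\leq k-g$.
\item If $U$ is not flat and $\delta>k-2g$, then the corresponding maps $f$ are covers of degree $e$ of a rational curve with three ends, where $2\leq e\leq g$ and $\delta\leq k-g-e+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The component moves with $C$, so it lies in a family of dimension $3g-3+\delta$. Suppose that $f$ is birational onto its image. A first order deformation $\dot f$ defines a differential
\[ \eta=\det(\dot f/f,\,df/f) \]
with at most simple poles at the $\xi_a$. It vanishes only if the image does not move to first order. So $\dot f\mapsto\eta$ is injective at a general point of the family. Including the action of $\TT$, we get $3g-1+\delta\leq g+k-1$.

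Otherwise the image is rational, and $f$ has degree $e\geq g/2+1$ onto it. If the image has $k'$ ends, the Riemann--Hurwitz formula shows that such covers, together with the $k'$ points, depend on $(k'-3)+(2g-2+2e-k'e+k)$ parameters. Hence $\delta\leq k-g-(k'-2)(e-1)$. The case $k'=2$ is the flat one, and for $k'\geq4$ we get $\delta\leq k-2g$.
\end{proof}

\section{Degenerate curves of genus two}
In this section and the next one $g=2$ and $\Delta$ is primitive. Thus $n=r-2$.

\begin{lemma}\label{lem-few}
\begin{enumerate}
\item Let $U_1,U_2,U_3$ have sum zero and not be flat. Then $\sum U_a\xi_a=0$ for three distinct points if and only if all $U_a$ lie in $2\ZZ^2$ and all $\xi_a$ are Weierstrass points. There are $120$ such triples.
\item For $w\geq1$ there are $2(w^4-1)$ pairs of distinct points with $w(\xi_1-\xi_2)=0$ in $J$. None of them is conjugate under the hyperelliptic involution.
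\end{enumerate}
\end{lemma}
\begin{proof}
By lemma \ref{lem-dim}, the map in (1) is a double cover ramified at the three points. The converse is clear. A conjugate pair in (2), together with a Weierstrass point, would contradict (1) for the vectors $(w,1),(-w,1),(0,-2)$. Finally, the difference map $C^2\to J$ has degree two and is unramified away from the diagonal and the conjugate pairs.
\end{proof}

The rational tropical curves through a general $q$ form a graph $G$. On an edge of $G$ the curves are $3$-valent, and the matrix of $\ev$ has rank $2n$ and a kernel of dimension one. Unless stated otherwise, \emph{vertices and edges of a rational curve now refer to the tree with the marked ends removed}. A vertex is \emph{flat} if its directions are, and \emph{even} if they all lie in $2\ZZ^2$.

\begin{lemma}\label{lem-rays}
Each unbounded edge of $G$ is of one of the following types.
\begin{itemize}
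\item[(a)] There is one contracted bounded edge, and only its length varies. No other vertices than its endpoints are flat.
\item[(b)] Two ends with the same direction meet in the only flat vertex, and only the length of the third edge at this vertex varies.
\item[(c)] No vertex is flat.
\end{itemize}
\end{lemma}
\begin{proof}
Changing the length of a contracted edge gives a vector in the kernel of $\ev$. So does sliding a flat vertex with three nonzero directions along its line. Hence there is at most one such feature. If a vertex can slide forever, the edges in front of it are ends. A single such end would have weight at least two, so there are two of them.
\end{proof}

\begin{definition}\label{def-phi}
Let $\rho$ be an unbounded edge of $G$. Delete from the matrix of $\ev$ the column of one bounded edge of the marked tree, and take the absolute value of the determinant. For a bounded edge $e$ let $\ell_e$ be the sum of these numbers over the pieces into which the marked points cut $e$. If $w(e)$ denotes the weight of $e$, we put
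\[ \varphi(\rho)=\sum_e2\big(w(e)^4-1\big)\ell_e+120\sum_{V\text{ even}}\min_{e\ni V}\ell_e .\]
\end{definition}

Note that all edges at an even vertex are bounded, since $\Delta$ is primitive.

Apply the construction of $\X$ to $\Mb_{0,L}$ in place of $C[L]$. We get a variety $\X^0$ of dimension $2n+1$ on which $\ev$ is a morphism. The fiber $B=\ev^{-1}(p)$ is a complete curve. By the analogue of (\ref{eq-pi}), its class in $\Mb_{0,r}$ is
\begin{equation}\label{eq-B}
[B]=\sum_{R\in\mathcal R(q)}\mult(R)\prod_{e}D_e ,
\end{equation}
where $D_e=D_{I|I'}$ is the boundary divisor given by the splitting of the ends at the bounded edge $e$. (Curves with a marked end at the $4$-valent vertex are contracted in $\Mb_{0,r}$.)

The curve $B$ meets the boundary of $\X^0$ in general points of divisors. By the remark after (\ref{eq-pi}), these divisors belong to the directions of the unbounded edges of $G$, and each unbounded edge accounts for as many points as the index of its matrix. We call these points of type (a), (b) or (c) accordingly. The vector of maximal minors is this index times the primitive vector of the kernel. Hence
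\begin{equation}\label{eq-DB}
D_e\cdot B=\sum_\rho\ell_e ,
\end{equation}
where $\rho$ runs over the unbounded edges whose curves have the splitting $e$.

A point of $M_{0,r+1}$ is given by $z_1,\dots,z_r\in\CC$ and $\infty$. We put $\mu_m=\sum z_i^mu_i$. Up to sign, $\mu_1$ is the value at $\infty$ of $df/f$, where $f=\prod(z-z_i)^{u_i}$. So $\mu_1$ extends to a pair of sections of the cotangent line bundle at the last point of $\Mb_{0,r+1}$. We denote the class of this line bundle by $\psi$. Let $\mathcal U\to B$ be the pullback of $\Mb_{0,r+1}\to\Mb_{0,r}$.

\begin{lemma}\label{lem-cusp}
The zeros of $\mu_1$ on $\mathcal U$ are
\begin{enumerate}
\item points of $M_{0,r+1}$ at which $\mu_2$ and $\mu_3$ are linearly independent;
\item the node of each fiber of type (a);
\item one point on the flat component of each fiber of type (b).
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that there is a family of smooth rational curves with $\mu_1=0$ and $\det(\mu_2,\mu_3)=0$ that passes through $n$ general points. With $\zeta=1/z$, the differential $\eta$ of a deformation in this family has the form
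\[ \eta=\big(\det(\beta,\mu_2)\zeta+\det(\beta,\mu_3)\zeta^2+O(\zeta^3)\big)\,d\zeta,\qquad\beta\in\CC^2 .\]
So the $2$-jets of these differentials at $\zeta=0$ span at most a line. As they are sections of a line bundle of degree $r-2$, they lie in a space of dimension at most $r-3$. But their values at $n=r-2$ general points can be prescribed. This is a contradiction.

Over a boundary point of $B$, the special points on each component are general. If a component has $k$ nonzero directions and is not flat, the locus $\mu_1=0$ in $M_{0,k+1}$ has dimension at most $k-4$. So $df/f$ has no zero on it. The flat components have the directions $(u,-u,0)$ or $(u,u,-2u)$. The differential has no zero on the former and one zero on the latter. At a node or an end, the value of $\mu_1$ is the residue, that is, the direction of the edge.
\end{proof}

We return to $C$. Let $F\subset\X$ be the set where $s=0$ and $\ev=p$. Let $\pi:\X\to C[r]$ be the projection, $Z\subset C[r]$ the zero scheme of $s$, and $E\cong C\times\Mb_{0,r+1}$ the divisor on which all $x_i$ form one cluster. A point of $C[r]$ with at most three clusters \emph{lies over} the point of $\Mb_{0,r}$ obtained by replacing $C$ with $\PP^1$ and stabilizing.

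\begin{proposition}\label{prop-F}
Each point of $F$ is an isolated solution, or its image in $C[r]$ has
\begin{enumerate}
\item one cluster, and lies over $B$;
\item two clusters, and lies over a boundary point of $B$;
\item three clusters, two of which are the equal ends of a point of $B$ of type (b) over which it lies; or
\item three clusters as in lemma \ref{lem-few}(1).
\end{enumerate}
In the last case the point is a general point of a variety $W$ of dimension $2n$. This variety is obtained from a divisor $\X_\rho$ by fixing the three clusters, where $\rho$ is the direction of an unbounded edge of type (c), rooted at an even vertex. The degree of $\ev$ on $W$ is $\X^0_\rho\cdot B$.
\end{proposition}
\begin{proof}
By lemma \ref{lem-dim}, a solution that is not isolated is a double cover of a curve with three ends. Then $r=6$, and the image cannot pass through four general points.

A boundary point of $F$ lies in a stratum whose cone is in the kernel of $\ev$. So its tree admits positive edge lengths for which all marked points are at the origin. The stratum is the quotient, by a torus of positive dimension, of the torus bundle with coordinates $f(y_1)$ and $t_e\in\CC^*$ over a stratum of $C[L]$. Here the $t_e$ are the normal coordinates. A point of this bundle with $s=0$ defines a pair $f_0$ of rational functions on $C$ with divisor $\sum U_a\xi_a$, where $U_a$ is the total direction of the cluster at $\xi_a$. A marked point on $C$ is evaluated by $f_0$. A marked point on the tail at $\xi_a$ has the value $c_at_a^{U_a}$ times a factor that depends only on that tail and its inner $t_e$. Here $c_a$ is the leading coefficient of $f_0$ at $\xi_a$, and $t_a$ belongs to the node at $\xi_a$. If $U_a\neq0$, then $c_at_a^{U_a}$ runs through the orbit to which the image of $f_0$ is asymptotic at $\xi_a$. Thus, for given tails, \emph{the set of values of $\ev$ depends on $f_0$ only through its image}, if we let the $t_a$ and the clusters with $U_a=0$ vary.

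Suppose that $U$ is flat. The image of $f_0$ is then a point or an orbit. We replace $C$ by a $\PP^1$ with the same directions and the same image, and obtain a point of $B$. By lemma \ref{lem-rays} the $x_i$ form at most three clusters. If there are three, then two of them are single ends with directions $u,u$ or $u,-u$. The second possibility is excluded because $u$ is primitive. For the same reason, if there are two clusters, neither is a single end. This gives the cases (1), (2) and (3).

Suppose that $U$ is not flat, and let $k$ be the number of nonzero $U_a$. With $\delta$ as in lemma \ref{lem-dim}, the part of the stratum where $s=0$ has dimension at most $\delta+L-k+1$. This must be at least $2n=L-2$, so $\delta\geq k-3$. Hence $f_0$ is a double cover of a curve with three ends, and its image is unique up to translation. We may therefore fix the $k$ clusters without losing any value of $\ev$. This gives $L-k+1\geq L-2$. So $k=3$, the stratum is a divisor $\X_\rho$, and $\dim W=2n$.

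The strata in $[\X_\rho]\cdot\Pi$ that meet $W$ belong to $3$-valent trees, and each meets $W$ in one point. They correspond to the points in $[\X^0_\rho]\cdot\Pi$, with the same indices. So $\ev$ has degree $\X^0_\rho\cdot B$ on $W$. As this degree is not zero, $\rho$ is the direction of an unbounded edge. Three edges grow along it, so it is of type (c).
\end{proof}

\section{The number of curves of genus two}
Let $H=H^0(C,K_C)^*$, and let $\omega(\xi)\in H$ be the evaluation at $\xi$ in a local coordinate. It spans a subbundle $T_C$ of the trivial bundle $H$ on $C$, with quotient $K_C$. Near $Z$ we regard $s$ as a holomorphic section of the trivial bundle $\CC^2\otimes H$. Its localized Euler class, taken in homology, is $s^*[\pt]$.

We write the points of a cluster $I$ as $x_i=\xi+tz_i$, where $t$ is the product of the local equations $t_{I''}$ of the divisors $D_{I''}$ with $I''\supset I$. The cluster then contributes
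\begin{equation}\label{eq-taylor}
u_I\otimes\int^\xi\omega+\sum_{m\geq1}\frac{t^m}{m!}\,\mu_m^I\otimes\omega^{(m-1)}(\xi),\qquad\mu^I_m=\sum_{i\in I}z_i^mu_i ,
\end{equation}
to $s$. We will use the residual formula (\cite{Ful}, example 14.1.4): if a section of a bundle $\mathcal V$ of rank $e$ vanishes on a Cartier divisor $D$, then its localized Euler class is that of the induced section of $\mathcal V(-D)$ plus $\sum_{i=1}^ec_{e-i}(\mathcal V)(-D)^{i-1}\cap[D]$.

For a class $\beta$ of dimension $r-4$ on $C[r]$ put $\deg\beta=\beta\cdot\pi_*\Pi$.

\begin{lemma}\label{lem-deg}
\begin{enumerate}
\item A class supported on a closed subvariety of $Z$ disjoint from $\pi(F)$ has degree zero.
\item Let $\beta$ be supported on $E$, or on the locus where two or three given clusters are at given distinct points of $C$. Then $\deg\beta$ is the intersection number of $B$ with the pushforward of $\beta$ to $\Mb_{0,r}$.
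\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\Pi$ restricts to $\ev^*[p]$ on $s^{-1}(0)$. The trees in (\ref{eq-pi}) are the curves through $q$ with one $4$-valent vertex, rooted at a vertex of the marked tree: if the root had valence one or two, $\ev$ would have a kernel. The stratum is contracted by $\pi$ if a marked end is adjacent to the root or to the $4$-valent vertex. Hence $\pi_*\Pi$ is obtained from (\ref{eq-B}) by replacing $D_{I|I'}$ with $D_I+D_{I'}$. On the loci in (2), the class $D_I+D_{I'}$ is the pullback of $D_{I|I'}$.
\end{proof}

The section $s$ vanishes on $E$. Let $s'$ be the induced section of $\CC^2\otimes H(-E)$, and $Z'$ its zero scheme. We have $-E|_E=K_C+\psi$. So by the residual formula, $E$ contributes
\begin{equation}\label{eq-six}
\deg\big((K_C+\psi)^3\cap[E]\big)=6\kappa,\qquad\text{where }\kappa=\psi^2\cdot\mathcal U .
\end{equation}

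In the next five lemmas we describe pairwise disjoint open subsets of $Z'$. They cover $Z'\cap\pi(F)$ by proposition \ref{prop-F} and lemma \ref{lem-cusp}, since $s'=\mu_1\otimes\omega$ on $E$. By lemma \ref{lem-deg}(1), we may represent the localized Euler class of $s'$ by a cycle on each subset, take closures and add the degrees. We call these degrees the \emph{contributions}.

Let $\gamma$ be the intersection number of $\mathcal U$ with the closure of $\{\mu_1=0\}\subset M_{0,r+1}$. Let $\gamma_a$ be the sum of $D_{I|I'}\cdot B$ over the splittings with $u_I=0$. Let $\gamma_b$ be the same sum over the splittings with $I'=\{i,j\}$ and $u_i=u_j$.

\begin{lemma}\label{lem-c1}
The cuspidal rational curves contribute $16\gamma$.
\end{lemma}
\begin{proof}
Let $S\subset M_{0,r+1}$ be the locus where $\mu_1=0$ and $\det(\mu_2,\mu_3)\neq0$. Let $\chi=\det(\omega,\omega')$ be the Wronskian, and $A$ its divisor, which consists of the six Weierstrass points. By (\ref{eq-taylor}), the image of $s'$ in the quotient $\CC^2\otimes K_C(-E)$ is
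\[ t\,\big(\tfrac12\chi\,\mu_2+\tfrac16\chi'\,t\,\mu_3+O(t^2)\big).\]
Near $C\times S$ the second factor vanishes exactly on $\{t=\chi=0\}$, and it does so transversally. So the localized Euler class of this image is
\[ (2K_C-3E+A)\cap[E]=(5K_C+A+3\psi)\cap[E].\]
On $E$ the remaining equations are $\mu_1=0$. Thus $C\times S$ is open in $Z'$ as a set, and it carries the class $(5K_C+A+3\psi)\cap[C\times S]$. This class has degree $10+6$ over $S$.
\end{proof}

\begin{lemma}\label{lem-c2}
The points of type (a) contribute $-2\gamma_a$.
\end{lemma}
\begin{proof}
Let $u_I=0$. The vectors $\mu_1^I$ and $\mu_1^{I'}$ are independent on a dense open subset $S$ of the interior of $D_{I|I'}$. Indeed, $\mu_1^I$ takes all directions unless the $u_i$ with $i\in I$ are flat, and $\Delta$ spans the plane. Near $C^2\times S\subset D_I\cap D_{I'}$ we have
\[ s'=t_I\big(\mu^I_1\otimes\omega(\xi_1)+O(t_I)\big)+t_{I'}\big(\mu_1^{I'}\otimes\omega(\xi_2)+O(t_{I'})\big).\]
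So $Z'=C^2\times S$ there. Let $K_1,K_2$ be the pullbacks of $K_C$ and let $D\subset C^2$ be the diagonal, which is the restriction of $E$. The excess bundle is $(K_1\oplus K_2)(-D)$, and $(K_1-D)(K_2-D)=4-2-2-2=-2$.
\end{proof}

\begin{lemma}\label{lem-c3}
The points of type (b) contribute $-2\gamma_b$.
\end{lemma}
\begin{proof}
Let $I'=\{i,j\}$ and $u_i=u_j=u$. We have $\det(u,\mu_1^I)\neq0$ on a dense open subset $S$ of the interior of $D_{I|I'}$. We work near $C[3]\times S\subset D_I$, where the three points are $x_i$, $x_j$ and the position $\xi$ of the cluster $I$. On this locus $s=u\otimes s_0$ with $s_0=x_i+x_j-2\xi$. After division by the equation of $E$, the section $s_0$ has no zeros on $D_{I\cup i}$ and $D_{I\cup j}$. Away from these two divisors, $\det(u,s')$ is $t_I$ times a nowhere vanishing vector, which spans $T_C$ along $D_I$. So $Z'$ is contained in $D_I$ there, and these two equations have the excess bundle $K_\xi(-E)$.

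By the residual formula, the other two equations have the class $s_0^*[\pt]+E^2$ on $C[3]$. Here $E=C\times\Mb_{0,4}$, so $K_\xi E^2=-2$ and $E^3=4$. For fixed $\xi$ the map $s_0$ has degree two, so $K_\xi\cdot s_0^*[\pt]=4$. Also $E\cdot s_0^*[\pt]=0$. Hence
\[ (K_\xi-E)(s_0^*[\pt]+E^2)=4-2-4=-2.\qedhere\]
\end{proof}

\begin{lemma}\label{lem-c4}
The points with two clusters over the points of type (c) contribute the sum of the terms $2(w(e)^4-1)\ell_e$ over all unbounded edges of type (c).
\end{lemma}
\begin{proof}
Let $e$ be the splitting $I|I'$, and let $U=u_I\neq0$ have weight $w$. At a point of type (c) the two components adjacent to $e$ are general and not flat. So this point lies in the open subset $S\subset D_e$ where $\det(U,\mu_1^I)$ and $\det(U,\mu_1^{I'})$ are nonzero. Take one of the $2(w^4-1)$ pairs of lemma \ref{lem-few}(2). Then $\omega(\xi_1),\omega(\xi_2)$ is a basis of $H$. The linear part of $s$ along $\{(\xi_1,\xi_2)\}\times S$ is
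\[ (U\,d\xi_1+\mu_1^I\,dt_I)\otimes\omega(\xi_1)+(-U\,d\xi_2+\mu_1^{I'}dt_{I'})\otimes\omega(\xi_2).\]
It has rank four. So $\{(\xi_1,\xi_2)\}\times S$ is a reduced open subset of $Z'$ of the expected dimension, and it contributes $D_e\cdot B$. No point of type (a) or (b) lies on $D_e$. The claim follows from (\ref{eq-DB}).
\end{proof}

\begin{lemma}\label{lem-c5}
Let $Z''\subset Z'$ be the open subset where the directions of the clusters are not flat and the codimension is four. It contains the images of the isolated solutions and of the points in case (4) of proposition \ref{prop-F}. It contributes $N(C,\Delta)$ plus the sum of the terms $120\min_{e\ni V}\ell_e$ over all unbounded edges of type (c).
\end{lemma}
\begin{proof}
Consider a point in case (4). The vectors $\omega(\xi_a)$ are pairwise independent. We scale the local coordinates so that their sum is zero, and identify $H$ with $\CC^2$ so that $\omega(\xi_a)=U_a$. The derivatives of $s$ with respect to the $\xi_a$ are then the $U_a\otimes U_a$, which form a basis of the symmetric tensors. So three of the equations determine the $\xi_a$. By (\ref{eq-taylor}), the remaining one is
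\[ \sum_{a=1}^3\det(\mu_1^a,U_a)\,t_a=0\pmod{(t_1,t_2,t_3)^2},\]
where $\mu_1^a$ and $t_a$ belong to the $a$-th cluster. The coefficients are nonzero, as the components adjacent to $C$ are general and not flat. Thus the point lies in $Z''$, and the equation vanishes on $\X_\rho$ to an order equal to the minimum of the three edge lengths in the primitive vector of $\rho$.

Since $\X$ is Cohen--Macaulay, near these points of $F$ and near the isolated solutions the pullback of $[Z'']$ is the fundamental cycle of $s^{-1}(0)$. Its components that meet the interior contribute $N(C,\Delta)$. Its boundary components that meet $F$ are the varieties $W$, with the multiplicity just found. There are $120$ of them for each even vertex. We multiply by the degree $\X_\rho^0\cdot B$, which turns the primitive vector into the vector of minors as in (\ref{eq-DB}).
\end{proof}

\begin{definition}
For $R\in\mathcal R(q)$ we put $c(R)=4$ if two directions at the $4$-valent vertex have sum zero, or if two ends with the same direction are adjacent to it. Otherwise we put $c(R)=22$.
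\end{definition}

\begin{theorem}\label{thm-main}
Let $C$ be a very general curve of genus two, and let $\Delta$ be any primitive degree with at least four ends. Then for general $q$,
\[ N(C,\Delta)=\sum_{R\in\mathcal R(q)}\big(P(R)-c(R)\big)\mult(R)-\sum_\rho\varphi(\rho),\]
where $\rho$ runs over the unbounded edges of $G$ of type (c).
\end{theorem}
\begin{proof}
By proposition \ref{prop-virt}, equation (\ref{eq-six}) and lemmas \ref{lem-c1} to \ref{lem-c5},
\[ N_{\trop}(\Delta)=N(C,\Delta)+6\kappa+16\gamma-2\gamma_a-2\gamma_b+\sum_\rho\varphi(\rho).\]
The number $\kappa$ counts the zeros of $\mu_1$ on $\mathcal U$, which are listed in lemma \ref{lem-cusp}. Near a zero of the second kind we have $\mu_1=t_I\mu_1^I+t_{I'}\mu_1^{I'}$, and near one of the third kind $\mu_1=(z_i+z_j-2z_I)u+t_I\mu_1^I$, where $z_I$ is the position of the node. In both cases the zero scheme of $\mu_1$ is locally a reduced section over $D_{I|I'}$. So $\kappa=\gamma+\gamma_a+\gamma_b$, and
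\[ 6\kappa+16\gamma-2\gamma_a-2\gamma_b=22\kappa-18(\gamma_a+\gamma_b).\]

We evaluate this with (\ref{eq-B}). The class $\psi^2$ has degree one on the universal curve over each one-dimensional stratum of $\Mb_{0,r}$. Hence $\kappa=\sum\mult(R)$. The stratum of $R$ has intersection number $1$ with the three divisors that resolve its $4$-valent vertex, $-1$ with the divisors of the adjacent bounded edges, and $0$ with the other boundary divisors. Since $\mult(R)\neq0$, the curve $R$ has no flat vertex. So none of its edges is counted in $\gamma_a$ or $\gamma_b$, and at most one of its resolutions is. Therefore $\gamma_a+\gamma_b$ is the sum of $\mult(R)$ over the curves with $c(R)=4$. Now use theorem \ref{thm-small}.
\end{proof}

\begin{remark}
The solutions are birational onto their images, since a rational curve with $r/e$ ends, $e\geq2$, does not pass through $r-2$ general points. They also have multiplicity one. Indeed, equality holds in the proof of lemma \ref{lem-dim}, so the differentials $\eta$ span $H^0(K_C+\sum x_i)$. Hence $df$ has no zeros, the logarithmic normal bundle is $K_C+\sum x_i$, and the deformations of $(C,x,f)$ are unobstructed. Generic smoothness gives the claim. So the number of curves on the toric surface is $N(C,\Delta)$ divided by twice the number of permutations of the ends that preserve $\Delta$.
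\end{remark}

\begin{corollary}
The number of plane curves of degree $d$ with normalization $C$ through $3d-2$ general points is
\[ \frac1{2\,(d!)^3}\sum_{R\in\mathcal R(q)}\big(P(R)-c(R)\big)\mult(R).\]
\end{corollary}
\begin{proof}
Along an edge of $G$ of type (c), the moving part of the curve is a path between two ends that avoids the marked points. In degree $d$ it can move to infinity only if it consists of two adjacent ends (\cite{GM}, proof of proposition 5.1). Their directions are different, so the only growing edge has weight one, and $\varphi(\rho)=0$.
\end{proof}

\begin{example}
If $r=4$, all $R$ have the same vertex, and $B\to\Mb_{0,4}$ has degree $\kappa$. For $\Delta=((-1,1),(-1,-1),(0,-1),(2,1))$ we have $P=52$ and $c=22$, and the three splittings have weights $2,1,1$. We get $(52-22-30)\kappa=0$. This is correct, as the polygon has only one interior lattice point.

For $\Delta=(\pm(1,0),\pm(1,3))$ we have $P=324$ and $c=4$. The two splittings with $u_I\neq0$ have weights $1$ and $3$. We get $(324-4-160)\kappa=160\kappa$. Indeed, the points of direction $\pm(1,3)$ form one of the $160$ pairs of lemma \ref{lem-few}(2), and the other two points must be their conjugates.
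\end{example}

\section{Curves of genus three}
Let $g=3$ and $r=6$. We call a primitive degree \emph{nonresonant} if $\det(u_I,u_{I'})\neq0$ whenever $I,I'$ are nonempty, disjoint and not complementary. By lemma \ref{lem-dim}, the zero set of $s:C^6\to J^2$ then consists of the small diagonal $D$ and finitely many tuples of distinct points. Let $c(\Delta)$ be the contribution of $D$ to the degree of $s$. By (\ref{eq-pi}), each tuple gives $\sum\mult(R)$ solutions. This number is positive, because some translate of the image passes through two general points. Hence
\[ N(C,\Delta)=\sum_{R\in\mathcal R(q)}\big(P(R)-c(\Delta)\big)\mult(R).\]
In the corresponding case $g=2$, $r=4$, the correction depends only on the weights of the vectors $u_I$. This is no longer so.

\begin{proposition}\label{prop-three}
There are nonresonant primitive degrees $\Delta,\Delta'$ with $c(\Delta)>c(\Delta')$ for which all $u_I$ have the same weights and all $\det(u_I,u_{I'})$ have the same signs.
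\end{proposition}
\begin{proof}
We write a degree as a matrix with rows $a,b\in\ZZ^6$. For $z\in\ZZ^6$ with distinct entries, let $b$ be a primitive vector orthogonal to $1,z,\dots,z^4$. Let $a$ be a general vector in the lattice $\Lambda$ orthogonal to $1,z,z^2$. After a rational translation of $z$, the rows $a,b$ span the orthogonal complement of $1,z,z^2,z^4$. A resonance means that a nonconstant combination of these four vectors takes at most three values. The vectors $z$ with this property depend on at most five parameters, so general choices are nonresonant.

We can also make the columns primitive. Choose the $z_i$ successively, by the Chinese remainder theorem, so that $z_i\equiv i$ modulo a high power of $30$ and so that at most one pair is congruent modulo each prime $\geq7$. These $z$ are Zariski dense. For $z_i=i$ we have $b=(1,-5,10,-10,5,-1)$, and $(0,1,-3,3,-1,0)\in\Lambda$ gives primitive columns. This provides a suitable residue of $a$ modulo $2$, $3$ and $5$. Modulo a larger prime no coordinate vanishes identically on $\Lambda$, so some element has no vanishing coordinate. Only the primes dividing some $b_i$ matter. So we obtain a nonresonant primitive $\Delta$.

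Let $\Omega$ be a closed tubular neighborhood of $D$ that contains no other zero of $s$. On $\Omega$ the map $s_{\Delta'}=\sum u_i'\otimes\int^{x_i}\omega$ makes sense for complex vectors $u'_i$ with sum zero. For $\Delta'$ in a small ball $\mathcal B$ around $\Delta$ it has no zeros on $\partial\Omega$, and its degree on $\Omega$ is $c(\Delta)$. The functions $\int_{x_1}^{x_i}\omega$ separate the points of $\Omega\setminus D$, as $C$ is not hyperelliptic. So the compact zero set of $s_{\Delta'}$ consists of $D$ and finitely many other points. If there is such a point, then $c(\Delta')<c(\Delta)$.

At a Weierstrass point, the holomorphic differentials vanish to the orders $0,1,3$. Put $x_i=tz_i$ in a local coordinate there, using the translated $z$. After rescaling its rows, the matrix with columns $(1,\int_0^{x_i}\omega)$ converges to the matrix with rows $1,z,z^2,z^4$ as $t\to0$. Its kernel thus gives some $\Delta'\in\mathcal B$ with $s_{\Delta'}(x)=0$. So the set of pairs $(x,\Delta')\in(\Omega\setminus D)\times\mathcal B$ with $s_{\Delta'}(x)=0$ is not empty. It is defined by six equations and has finite fibers over $\mathcal B$, so it has the dimension of $\mathcal B$. Its closure is analytic and proper over $\mathcal B$. Hence $c(\Delta')<c(\Delta)$ outside a proper analytic subset of $\mathcal B$.

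Finally, let $M$ be a high power of the product of $62!$ and the weights of the proper partial sums $u_I$. Choose a general row $a'\equiv a$ modulo $M$ with sum zero. Then choose $b'\equiv b$ modulo $M$ with sum zero such that no proper partial sum $b'_I$ is divisible by a prime that divides $a'_I$ but not $M$. The weights of the partial sums of $(a',b')$ are those of $\Delta$. Up to positive rescaling of the two rows, which changes neither $c$ nor the signs, such pairs are dense among the real ones. So one of them is close to $\Delta$ and avoids the analytic subset.
\end{proof}

\end{document}
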